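\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{stmt}[section]
\renewcommand{\thestmt}{\arabic{section}.\arabic{stmt}}
\newenvironment{stmt}[1]{\par\medskip\refstepcounter{stmt}%
\textbf{\thestmt\ #1.}\ \itshape}{\par\medskip}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Stanley's Sign-Imbalance Identities}\\[.15in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let a \emph{square} be a pair $(i,j)$ of positive integers, drawn in row $i$ from the top and column $j$ from the left. Squares are partially ordered coordinatewise by $<$, and a partition $\la$ is a finite order ideal of squares. We record a standard Young tableau (SYT) of shape $\la\vdash n$ as the word $u_1u_2\cdots u_n$, where $u_k$ is the square containing $k$. Thus an SYT is a listing of the squares of $\la$ in which $u$ comes before $u'$ whenever $u<u'$.

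Squares also carry the \emph{reading order}, which takes the rows from top to bottom and each row from left to right. If $w$ is a word of distinct squares, then $\sgn(w)$ denotes the sign of the permutation that sorts $w$ into reading order. The \emph{imbalance} of $\la$ is
$$ I_\la=\sum_w \sgn(w), $$
summed over all SYT of shape $\la$. In particular, $I_\emptyset=1$. Write $\la'$ for the conjugate partition and $2\la=(2\la_1,2\la_2,\dots)$. Set $v(\la)=\sum_j\lfloor\la'_j/2\rfloor$, which is the number of squares of $\la$ in even rows.

The principal theorem on these numbers in Stanley's paper on sign-balanced posets \cite[Thm.~3.2]{stanley} is the following. Part (b) is stated there for even $n$ only.

\begin{stmt}{Theorem}\label{main}
{\rm (a)} For all $m\geq 1$,
$$ \sum_{\mu\vdash m} I_{2\mu}=1. $$
{\rm (b)} For all $n\geq 2$,
$$ \sum_{\la\vdash n}(-1)^{v(\la)}I_\la^2=0. $$
\end{stmt}

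Stanley's proof rests on White's domino formula for $I_\la$, on domino insertion together with the color-to-spin theorem of Shimozono and White, and, for (a), on a symmetric function identity of Kirillov, Lascoux, Leclerc and Thibon. Part (a) later came out of weighted identities proved by Lam \cite{lam1}, using growth diagrams for domino insertion, and by Sj\"ostrand \cite[Thm.~3.3]{sjo}, using chess tableaux and Robinson--Schensted insertion. Reifegerste \cite[Thm.~5.1]{rei} and Sj\"ostrand \cite[Prop.~5.3]{sjo} obtained (b) for all $n\geq 2$ by following signs through the Robinson--Schensted correspondence. The closest earlier work is Lam's theory of signed differential posets \cite{lam2}. There (b) is derived by constructing operators on Young's lattice, verifying that $UD+DU=I$, and commuting $D$ past the powers of $U$ by induction.

In Section~\ref{sec:rec} we prove an upward recurrence for $I_\la$ by interchanging two letters of a word. In Section~\ref{sec:proof} each part of Theorem~\ref{main} follows from it in a few lines. These two sections are the entire proof. They quote no outside result and use no insertion algorithm, domino tableaux, symmetric functions or commutation relation. The recurrence itself is implicit in \cite[Lemma~2.4 and Thm.~4.1]{lam2} and in \cite[Lemma~5.2]{sjo}. What is new, as far as we know, is its direct proof and the deduction of (a) from it. Section~\ref{sec:wt}, which is not needed for Theorem~\ref{main}, shows that the same recurrence gives the weighted form of (a) conjectured by Stanley.

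\section{Two recurrences.}\label{sec:rec}

A square $u$ is \emph{addable} to a partition $\nu$ if $u\notin\nu$ and $\nu+u$ is a partition. It is \emph{removable} if $u\in\nu$ and $\nu-u$ is a partition. In either case we call $u$ a \emph{corner} of $\nu$. Equivalently,
\begin{equation}\label{corner}
u \mbox{ is a corner of }\nu \iff \nu\mbox{ contains all squares $<u$ and no square $>u$.}
\end{equation}
For a corner $u$, put $s_\nu(u)=(-1)^b$, where $b$ is the number of squares of $\nu$ in rows lower than $u$. These are exactly the squares of $\nu$ that follow $u$ in reading order. The sign $s_\nu(u)$ is unchanged when $u$ is added or removed. Deleting the last letter of an SYT gives the downward recurrence (cf.\ \cite[Prop.~3.7]{stanley})
\begin{equation}\label{down}
I_\la=\sum_{u\ \mathrm{removable}} s_\la(u)\,I_{\la-u},\qquad \la\neq\emptyset.
\end{equation}

Now let $\eps$ be either the \emph{row sign} $\eps(i,j)=(-1)^{i-1}$ or the \emph{column sign} $\eps(i,j)=(-1)^{j-1}$. Row $i$ of $\nu$ has a removable square if and only if row $i+1$ has an addable one, and the row signs of these two squares cancel. The only corner left over is the addable square in row 1. The same holds for columns, so for every partition $\nu$,
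\begin{equation}\label{one}
\sum_{u\ \mathrm{corner\ of}\ \nu}\eps(u)=1.
\end{equation}
(This pairing of corners also appears in the proof of \cite[Thm.~4.1]{lam2}.)

\begin{stmt}{Lemma}\label{up}
Let $\mu\vdash n$. For either choice of $\eps$,
$$ \sum_{u\ \mathrm{addable}}\eps(u)\,s_\mu(u)\,I_{\mu+u}=
\begin{cases} I_\mu, & n\mbox{ even},\\ 0, & n\mbox{ odd}.\end{cases} $$
\end{stmt}

\textbf{Proof.} Take a new letter $*$, and declare it last in reading order. Let $W$ be the set of words obtained by putting $*$ anywhere into an SYT of shape $\mu$. Each step of $*$ to the left changes the sign, so
$$ \sum_{w\in W}\sgn(w)=\bigl(1-1+\cdots+(-1)^n\bigr)I_\mu, $$
which is the right-hand side of the lemma.

The letters of $w$ before $*$ form a partition. Let $W_u$ be the set of $w\in W$ for which $u$ is a corner of this partition. Then (\ref{one}) gives
$$ \sum_{w\in W}\sgn(w)=\sum_u\eps(u)\sum_{w\in W_u}\sgn(w). $$
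By (\ref{corner}), a word $w\in W$ lies in $W_u$ exactly when all squares $<u$ come before $*$ and no square $>u$ does. In other words, $*$ must obey the same order relations as $u$.

If $u\in\mu$, then the letters $u$ and $*$ are subject to identical conditions. Interchanging them is a sign-reversing involution on $W_u$, so the inner sum is $0$.

If $u\notin\mu$, then $W_u$ is empty unless $\mu$ contains all squares $<u$, i.e., unless $u$ is addable. In that case, replacing $*$ by $u$ is a bijection from $W_u$ onto the SYT of shape $\mu+u$. It multiplies signs by $s_\mu(u)$, since $*$ and $u$ compare differently in reading order with just the squares of $\mu$ in rows lower than $u$. Hence the inner sum is $s_\mu(u)I_{\mu+u}$. $\ \Box$

\medskip
For instance, let $\mu=(2)$, with squares $a<b$. The words of $W$ are $ab{*}$, $a{*}b$, ${*}ab$, with signs $+,-,+$. The sets $W_a=\{a{*}b,\ {*}ab\}$ and $W_b=\{ab{*},\ a{*}b\}$ each contribute $0$. There remain $W_{(1,3)}=\{ab{*}\}$ and $W_{(2,1)}=\{ab{*},\ a{*}b\}$, which give the SYT of shapes $(3)$ and $(2,1)$.

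\section{Proof of the identities.}\label{sec:proof}

\textbf{Proof of Theorem~\ref{main}.} (a) Let $E_m$ be the set of partitions of $2m$ with all parts even, and let $O_m$ be the set of partitions of $2m+1$ with exactly one odd part. Adding a square to a member of $E_m$, or removing one from a member of $E_{m+1}$, produces a member of $O_m$. Each $\nu\in O_m$ arises exactly once in each of these two ways, since its odd row can be either shortened or lengthened by one square.

In all these steps the rows below the moving square have even length, so the sign $s$ is $1$. Moreover, a square addable to $\mu\in E_m$ lies in an odd column, so its column sign is $1$. Using first (\ref{down}) and then Lemma~\ref{up} with the column sign, we get
$$ \sum_{\la\in E_{m+1}}I_\la=\sum_{\nu\in O_m}I_\nu=\sum_{\mu\in E_m}I_\mu. $$
Since $E_0=\{\emptyset\}$, all these sums equal $1$.

(b) Let $B_n=\sum_{\la\vdash n}(-1)^{v(\la)}I_\la^2$. If $\eps$ is the row sign, then $(-1)^{v(\mu+u)}=(-1)^{v(\mu)}\eps(u)$. Expanding one factor $I_\la$ by (\ref{down}) therefore gives
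$$ B_{n+1}=\sum_{\mu\vdash n}(-1)^{v(\mu)}I_\mu
\sum_{u\ \mathrm{addable}}\eps(u)\,s_\mu(u)\,I_{\mu+u}. $$
By Lemma~\ref{up}, this is $0$ for $n$ odd and $B_n$ for $n$ even. Hence $B_n=0$ for all $n\geq2$. $\ \Box$

\medskip
\textsc{Note.} Let $f^\la$ be the number of SYT of shape $\la$. Combining a downward with an upward recurrence, as in (b), is Young's method for proving $\sum_{\la\vdash n}(f^\la)^2=n!$; see \cite[\S1]{gm}. The passage through $O_m$ in (a) imitates a familiar inductive proof of $\sum_{\mu\vdash m}f^{2\mu}=1\cdot3\cdots(2m-1)$. Cancellation by exchanging two interchangeable letters goes back at least to Ruskey; see \cite[Thm.~1.1]{stanley}.

\section{Weights.}\label{sec:wt}

Let $d(\la)$ be the number of squares of $\la$ with both coordinates even. The next result is \cite[Conj.~3.3(a)]{stanley}, with one redundant variable suppressed. It was first proved by Lam \cite{lam1} and then sharpened by Sj\"ostrand \cite{sjo}. For $n=2m$, taking the coefficient of $x^m$ and setting $q=t=1$ recovers Theorem~\ref{main}(a). Our argument is a weighted version of the corner pairing in \cite[Thm.~4.2]{lam2}.

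\begin{stmt}{Theorem}
For all $n\geq0$,
$$ \sum_{\la\vdash n}q^{v(\la)}x^{v(\la')}t^{d(\la)}I_\la=(q+x)^{\lfloor n/2\rfloor}. $$
\end{stmt}

\textbf{Proof.} Say that $(i,j)$ has \emph{type} $kl$ if $i\equiv k$ and $j\equiv l \pmod 2$, where $k,l\in\{0,1\}$. Give squares of types $11,01,10,00$ the weights $1,q,x,z$, respectively, where $z=qxt$. Let $\wt(\la)$ be the product of the weights of the squares of $\la$. The sum to be computed is $F_n=\sum_{\la\vdash n}\wt(\la)I_\la$. We have $F_0=1$, and we put $F_{-1}=0$.

Fix $\mu\vdash n$, and let $p\in\{0,1\}$ satisfy $p\equiv n\pmod 2$. Let $a_{kl}$ and $r_{kl}$ be the sums of $s_\mu(u)$ over the addable and the removable squares of type $kl$, respectively. If $y$ is removable in row $i$ and $u=(i+1,j)$ is addable, then $(-1)^{j-1}s_\mu(u)=s_\mu(y)$. For the addable square $u=(1,j)$ we have $(-1)^{j-1}s_\mu(u)=(-1)^n$. Summing over odd rows and even rows separately gives
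$$ a_{11}-a_{10}=(-1)^n+r_{00}+r_{01},\qquad a_{01}-a_{00}=r_{10}+r_{11}. $$
If $y=(h,j)$ is removable and $u=(i,j+1)$ is addable, then rows $i,\dots,h$ have length $j$, so $s_\mu(u)=(-1)^{(h-i)j}s_\mu(y)$. The addable square in column 1 has $s_\mu(u)=1$. Summing over odd columns and even columns separately, the latter with row signs, gives
$$ a_{01}+a_{11}=1+r_{00}+r_{10},\qquad a_{10}-a_{00}=r_{11}-r_{01}. $$
The unique solution of these four equations is
$$ a_{11}=1-p+r_{00},\quad a_{01}=p+r_{10},\quad a_{10}=p-r_{01},\quad a_{00}=p-r_{11}. $$

Now let $R_{kl}$ be the sum of $\wt(\kappa)\,s_\kappa(u)\,I_{\kappa+u}$ over all $\kappa\vdash n-1$ and all squares $u$ of type $kl$ addable to $\kappa$. Thus $\sum_{\mu\vdash n}\wt(\mu)I_\mu r_{kl}$ equals $R_{kl}$ times the weight of type $kl$. By (\ref{down}),
\begin{align*}
F_{n+1}&=\sum_{\mu\vdash n}\wt(\mu)I_\mu\,(a_{11}+qa_{01}+xa_{10}+za_{00})\\
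&=\bigl(1-p+p(q+x+z)\bigr)F_n-z(R_{11}-R_{00})+qx(R_{10}-R_{01}).
\end{align*}
The two versions of Lemma~\ref{up}, summed over $\kappa$ with weight $\wt(\kappa)$, say that
$$ (R_{11}-R_{00})\pm(R_{10}-R_{01})=pF_{n-1}. $$
Hence $R_{10}=R_{01}$ and $R_{11}-R_{00}=pF_{n-1}$. For $n$ even we get $F_{n+1}=F_n$. For $n$ odd we then get
$$ F_{n+1}=(q+x+z)F_n-zF_{n-1}=(q+x)F_n, $$
and the theorem follows. $\ \Box$

\begin{thebibliography}{9}

\bibitem{gm} A. M. Garsia and T. J. McLarnan, Robinson--Schensted algorithms obtained from tableau recursions, 1987; arXiv:2201.12908.

\bibitem{lam1} T. Lam, Growth diagrams, domino insertion and sign-imbalance, \emph{J. Combin. Theory Ser. A} \textbf{107} (2004), 87--115; arXiv:math/0308265.

\bibitem{lam2} T. Lam, Signed differential posets and sign-imbalance, \emph{J. Combin. Theory Ser. A} \textbf{115} (2008), 466--484; arXiv:math/0611296.

\bibitem{rei} A. Reifegerste, Permutation sign under the Robinson--Schensted correspondence, \emph{Ann. Comb.} \textbf{8} (2004), 103--112; arXiv:math/0309266.

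\bibitem{sjo} J. Sj\"ostrand, On the sign-imbalance of partition shapes, \emph{J. Combin. Theory Ser. A} \textbf{111} (2005), 190--203; arXiv:math/0309231.

\bibitem{stanley} R. P. Stanley, Some remarks on sign-balanced and maj-balanced posets, \emph{Adv. in Appl. Math.} \textbf{34} (2005), 880--902; arXiv:math/0211113.

\end{thebibliography}

\noindent Statement numbers refer to the arXiv versions.

\end{document}
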